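\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[right=2cm,left=2cm,height=23cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{THE}{Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{LEM}{Lemma}
\numberwithin{equation}{section}

\def\Bab{\beta_{a,b}}
\def\Babs{\beta_{a,b}^{-s}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\II{\mathcal{I}}
\def\SS{\mathcal{S}}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}
\def\Un{\mathbf{1}}
\def\elaw{\stackrel{d}{=}}

\title[Inverse Beta distributions]{An elementary proof of the infinite divisibility of inverse Beta distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bosch and Simon stating that $\Babs$ is infinitely divisible for all $a,b,s>0$, and self-decomposable exactly when $2a+b+s+bs\ge 1$. Self-decomposability is obtained by iterating a linear equation with non-negative coefficients for a quotient of Laplace transforms. This equation comes from the binomial series if $b\wedge s\le 1$, and from an integration by parts if $b\wedge s>1$. No use is made of hyperbolically completely monotone densities, generalized Gamma convolutions, L\'evy perpetuities or the theory of the hypergeometric function.
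\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This note deals with the negative powers $\Babs$, $s>0$, of a Beta random variable $\Bab$ with density
$$\frac{\Ga(a+b)}{\Ga(a)\Ga(b)}\,x^{a-1}(1-x)^{b-1}\,\Un_{(0,1)}(x),\qquad a,b>0.$$
Bosch and Simon \cite{BS} proved that all of them are infinitely divisible, and found which ones are self-decomposable. Our purpose is to obtain both facts by elementary means.

We write $\II$ for the class of positive infinitely divisible random variables. Its subclass $\SS$ of self-decomposable variables consists of those $X$ such that, for every $c>1$, one has $cX\elaw X+X_c$ with an independent remainder $X_c$. Both classes are unaffected by translations. A function on $(0,+\infty)$ is completely monotone (CM) when its derivatives alternate in sign or equivalently, by Bernstein's theorem, when it is the Laplace transform of a non-negative measure on $\R^+$. Hence, setting $\varphi(\la)=\EE[e^{-\la X}]$, one has
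\begin{equation}\label{SD}
X\in\SS\quad\Longleftrightarrow\quad \la\,\mapsto\,\frac{\varphi(c\la)}{\varphi(\la)}\ \mbox{ is CM for every } c>1.
\end{equation}
This background can be found in \cite{S,SVH}.

The argument of \cite{BS} calls on two separate theories. For $b\wedge s>1$, the density of $\Babs-1$ is shown to be hyperbolically completely monotone (HCM), and the conclusion comes from Bondesson's theorem that HCM laws are generalized Gamma convolutions \cite{B79,B92}. For $b\wedge s\le 1$, the moment criterion of Bertoin and Yor \cite{BY} is used to represent $\Babs$ as the perpetuity of a spectrally negative L\'evy process. The positivity of the L\'evy measure is then derived from the asymptotics of the hypergeometric function and from a log-concavity theorem in \cite{AVV}.

Some recent preprints offer other ways to parts of the result. The closure of generalized Gamma convolutions under powers larger than one, announced in \cite{Sj,WY}, would reduce the case $s\ge 1$ to the case $s=1$. Wang \cite{W} shows that the independent product of a generalized Gamma convolution and a shifted exponential mixture is in $\II$. This applies to $\Babs\elaw\beta_{a,n}^{-s}\times\beta_{a+n,b-n}^{-s}$ with $n$ an integer and $n<b\le n+1$, but it relies on Bondesson's product theorem \cite{B15} for the first factor and does not yield self-decomposability.

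We keep the division of the parameters used in \cite{BS}, and settle both ranges with the same simple lemma. The first statement is contained in Theorem 3 of \cite{BS}, and only its proof is new.

\begin{THE}
If $b\wedge s\le 1\le 2a+b+s+bs$, then $\Babs\in\SS$.
\end{THE}

The second statement is a general criterion, which seems to be new. It takes the place of Bondesson's theorem.

\begin{THE}
Let $Y$ be a random variable with a positive $\mathcal{C}^1$ density $f$ on $(0,+\infty)$ such that
\begin{equation}\label{crit}
\frac{xf'(x)}{f(x)}\;=\;b-1-\sum_{k\ge 1}h_k\left(\frac{x}{1+x}\right)^k
\end{equation}
for some $b>0$ and some summable sequence $h_1\ge h_2\ge\cdots\ge 0$. Then $Y\in\SS$. The hypothesis is fulfilled by $Y=\Babs-1$ whenever $b\wedge s>1$.
\end{THE}

A few more lines lead from these two theorems to the main result of \cite{BS}.

\begin{COR}[Bosch--Simon]
Let $a,b,s>0$. The random variable $\Babs$ is infinitely divisible. It is self-decomposable if and only if $2a+b+s+bs\ge 1$.
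\end{COR}

Let us describe the method. In each case we place the Laplace transform in a family of functions satisfying the equation for the hitting times of a Markov process, and we solve this equation by iteration. For Theorem 1 the family is obtained by dilation, and the inequality $2a+b+s+bs\ge 1$ just says that an explicit sequence is non-increasing. For Theorem 2 the family is obtained by multiplying the density by the powers of $x/(1+x)$, and the monotonicity of $(h_k)$ says that the jump rates are non-negative. Hitting times are a classical source of infinitely divisible laws \cite{Mi,Ke}. From \cite{BS} we borrow the symmetry in $(b,s)$ and the series expansion at the start of Section \ref{S1}, as well as the idea of letting $\la\to+\infty$ to obtain the necessary condition. Section 2 contains the proofs, and Section 3 a few comments.

\section{Proofs}

Throughout, we set $(x)_0=1$, $(x)_n=x(x+1)\cdots(x+n-1)$ and
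$$\Delta\;=\;2a+b+s+bs-1.$$

\subsection{A preliminary lemma}
Let $E=\{1,2,\ldots\}$ or $E=[1,+\infty)$. Given two finite non-negative kernels $\mu(i,dt)$ from $E$ to $\R^+$ and $K(i,dj,dt)$ from $E$ to $E\times\R^+$, define
$$g_\la(i)=\int e^{-\la t}\,\mu(i,dt)\qquad\mbox{and}\qquad P_\la v(i)=\int e^{-\la t}\,v(j)\,K(i,dj,dt).$$
The following is a form of the usual maximum principle for Markov chains.

\begin{LEM}
For every $\la>0$, suppose that $\sup_{i\le m}P_\la 1(i)<1$ for all $m\in E$, and let $u_\la:E\to[0,1]$ be a Borel function vanishing at infinity such that
$$u_\la\;=\;g_\la+P_\la u_\la.$$
Then $\la\mapsto u_\la(i)$ is {\rm CM} for every $i\in E$.
\end{LEM}

\begin{proof}
Fix $\la$. Iterating gives $u_\la=\sum_{k<n}P_\la^kg_\la+P_\la^nu_\la$, so that $P_\la^nu_\la$ decreases to a function $v$ with $0\le v\le u_\la$ and $v=P_\la v$. Suppose $\delta=\sup v>0$. Since $v$ vanishes at infinity, there exists $m$ such that
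$$\delta\;=\;\sup_{i\le m}v(i)\;\le\;\delta\,\sup_{i\le m}P_\la 1(i)\;<\;\delta,$$
which is absurd. Hence $u_\la(i)=\sum_{k\ge 0}P_\la^kg_\la(i)$. By Fubini's theorem, each term of this series is the Laplace transform in $\la$ of a non-negative measure, and so is the sum.
\end{proof}

\subsection{Proof of Theorem 1}\label{S1}
Set $p=b\vee s$, $q=b\wedge s\le 1$ and $A=a+p$, and consider the non-negative sequence
$$\tau_n\;=\;\frac{(1-q)_{n-1}(1+p)_{n-1}}{n!\,(A)_{n-1}},\qquad n\ge 1.$$
One has $\tau_1=1$ and
$$\tau_{n+1}\;=\;\frac{(n-q)(n+p)}{(n+1)(n+A-1)}\,\tau_n\;=\;\left(1-\frac{(n-1)(a+q)+\Delta}{(n+1)(n+A-1)}\right)\tau_n.$$
Since $\Delta\ge 0$, this sequence is non-increasing, and it tends to zero because the harmonic series diverges. Hence there is an integer random variable $N\ge 1$ with $\PP[N\ge n]=\tau_n$. Let $V\ge 1$ be distributed as $\beta_{A,n}^{-s}$ conditionally on $N=n$.

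Put $X=\Babs$ and $M(w)=\EE[X^{-w}]$. Fix $w>0$ and set $v=a+sw$. The quotient
$$\frac{M(w+1)}{M(w)}\;=\;\frac{\Ga(v+b)\Ga(v+s)}{\Ga(v)\Ga(v+b+s)}$$
is symmetric in $(b,s)$, and therefore equals $\EE[\beta_{v,p}^q]=\EE[(1-\beta_{p,v})^q]$. The binomial series gives
$$1-\frac{M(w+1)}{M(w)}\;=\;\sum_{n\ge 1}\frac{q(1-q)_{n-1}}{n!}\,\frac{(p)_n}{(p+v)_n}\;=\;bs\sum_{n\ge 1}\tau_n\,\frac{(A)_{n-1}}{(A+sw)_n}\cdot$$
The numbers $e_n=(A)_n/(A+sw)_n$ satisfy $e_0=1$ and $e_{n-1}-e_n=sw\,(A)_{n-1}/(A+sw)_n$, and one has $e_n=\EE[\beta_{A,n}^{sw}]$ for $n\ge 1$. Consequently,
\begin{equation}\label{Mel}
w\left(1-\frac{M(w+1)}{M(w)}\right)\;=\;b\sum_{n\ge 1}\PP[N\ge n]\,(e_{n-1}-e_n)\;=\;b\,\big(1-\EE[V^{-w}]\big).
\end{equation}
It follows that $\varphi(t)=\EE[e^{-tX}]$ solves
\begin{equation}\label{ODE}
(t+b)\,\varphi(t)\;=\;-t\varphi'(t)+b\,\EE[\varphi(Vt)],\qquad t>0.
\end{equation}
Indeed, both sides are continuous and positive, and their integrals against $t^{w-1}dt/\Ga(w)$ are respectively $wM(w+1)+bM(w)$ and $wM(w)+bM(w)\EE[V^{-w}]$. These agree for all $w>0$ by \eqref{Mel}, and the Mellin transform is injective.

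Equation \eqref{ODE} reads $(t^be^t\varphi(t))'=b\,t^{b-1}e^t\,\EE[\varphi(Vt)]$. Integrating from $\la$ to $c\la$, we find that $u_\la(c)=\varphi(c\la)/\varphi(\la)$ satisfies
$$u_\la(c)\;=\;c^{-b}e^{-\la(c-1)}\;+\;c^{-b}\int_1^c e^{-\la(c-x)}\,\EE[u_\la(xV)]\;b\,x^{b-1}dx,\qquad c\ge 1.$$
This is the equation of the Lemma on $E=[1,+\infty)$, with $P_\la 1(c)\le 1-c^{-b}$. Moreover, $u_\la$ takes its values in $[0,1]$ and vanishes at infinity. Thus $\la\mapsto\varphi(c\la)/\varphi(\la)$ is CM, and $X\in\SS$ by \eqref{SD}. \qed

\subsection{Proof of Theorem 2}\label{S2}
Write $z=x/(1+x)$ and $h(x)=b-1-xf'(x)/f(x)$. The function $h$ is bounded, and it is $O(x)$ at zero. Hence $f$ is $O(x^{b-1})$ at zero and grows at most polynomially, so that no boundary term appears in the integrations by parts below. Introduce
$$\psi_n(\la)\;=\;\int_0^\infty e^{-\la x}z^nf(x)\,dx,\qquad n\ge 0,$$
so that $\psi_0$ is the Laplace transform of $Y$. From $(xf)'=(b-h)f$ we first obtain
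\begin{equation}\label{Theta}
\Theta(\la)\;:=\;-\frac{\la\psi_0'(\la)}{\psi_0(\la)}\;=\;b\;-\;\frac{1}{\psi_0(\la)}\int_0^\infty e^{-\la x}h(x)f(x)\,dx.
\end{equation}
Next, let $n\ge 1$ and $\kappa_n=2n+b-1+h_1$. Using $z'=(1-z)^2$ and $z/x=1-z$, we compute
\begin{align*}
(z^nf)'\;&=\;z^{n-1}(1-z)\Big(n(1-z)+b-1-\sum_{k\ge 1}h_kz^k\Big)f\\
&=\;\Big((n+b-1)z^{n-1}-\kappa_nz^n+nz^{n+1}+\sum_{k\ge 1}(h_k-h_{k+1})z^{n+k}\Big)f.
\end{align*}
Taking Laplace transforms shows that $u_\la(n)=\psi_n(\la)/\psi_0(\la)$ satisfies
\begin{equation}\label{chain}
u_\la(n)\;=\;\frac{1}{\la+\kappa_n}\Big((n+b-1)\,u_\la(n-1)+n\,u_\la(n+1)+\sum_{k\ge 1}(h_k-h_{k+1})\,u_\la(n+k)\Big).
\end{equation}
The coefficients inside the bracket are non-negative and add up to $\kappa_n$. Since $u_\la(0)=1$ and $1/(\la+\kappa_n)$ is the Laplace transform of $e^{-\kappa_nt}dt$, this is the equation of the Lemma on $E=\{1,2,\ldots\}$, with
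$$g_\la(n)=\frac{b}{\la+\kappa_1}\,\Un_{\{n=1\}}\qquad\mbox{and}\qquad P_\la 1(n)\le\frac{\kappa_n}{\la+\kappa_n}\cdot$$
As $0<z<1$, one also has $0\le u_\la(n)\le 1$ and $u_\la(n)\to 0$ as $n\to+\infty$. Hence all functions $\la\mapsto u_\la(n)$ are CM, and by \eqref{Theta} so is $b-\Theta(\la)=\sum_{k\ge 1}h_ku_\la(k)$. The exponential of a CM function being CM, we conclude that
$$\frac{\psi_0(c\la)}{\psi_0(\la)}\;=\;c^{-b}\exp\left(\int_1^c\big(b-\Theta(t\la)\big)\,\frac{dt}{t}\right)$$
is CM for every $c>1$. This means that $Y\in\SS$.

\medskip

Let now $Y=\Babs-1$ and $r=1/s$. For all values of the parameters, the density of $Y$ is
\begin{equation}\label{dens}
f(x)\;=\;\frac{r\,\Ga(a+b)}{\Ga(a)\Ga(b)}\,(1+x)^{-1-ar}\big(1-(1+x)^{-r}\big)^{b-1},
\end{equation}
and a logarithmic differentiation gives
\begin{equation}\label{h}
h(x)\;=\;\big(1+(a+b-1)r\big)z+(b-1)\big(1-R(z)\big),\qquad\mbox{with}\quad R(z)=\frac{rz}{1-(1-z)^r}\cdot
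\end{equation}
Suppose $b\wedge s>1$. Because $r<1$, the function $R$ is holomorphic on $\C\setminus[1,+\infty)$ with $R(0)=1$, is continuous up to each side of the cut, and is $O(|z|^{1-r})$ at infinity. Write $1-R(z)=\sum_{k\ge 1}d_kz^k$ for $|z|<1$. Moving the contour of Cauchy's formula onto the cut yields
$$d_k\;=\;-\frac{1}{\pi}\int_1^\infty\mathrm{Im}\,R(t+\ii 0)\,\frac{dt}{t^{k+1}}\;=\;\frac{r\sin(\pi r)}{\pi}\int_1^\infty\frac{(t-1)^r}{|1-(t-1)^re^{\ii\pi r}|^2}\,\frac{dt}{t^k},\qquad k\ge 1.$$
This sequence is positive and decreasing, with sum $1-R(1)=1-r$. In view of \eqref{h} and $b>1$, the hypothesis \eqref{crit} holds. \qed

\subsection{Proof of the Corollary}
If $\Delta\ge 0$, then $\Babs\in\SS\subset\II$ by Theorem 1 when $b\wedge s\le 1$, and by Theorem 2 when $b\wedge s>1$.

Assume $\Delta<0$. Then $b<1$, and the density \eqref{dens} is a positive multiple of the CM function
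$$\sum_{n\ge 0}\frac{(1-b)_n}{n!}\,(1+x)^{-1-(a+n)r}.$$
Every law with a CM density on $(0,+\infty)$ is infinitely divisible by the Goldie--Steutel theorem - see Theorem 51.6 in \cite{S}, or Section \ref{noGS} below for a way around it. Hence $\Babs\in\II$.

It remains to show that $Y=\Babs-1\notin\SS$. By \eqref{h} and the expansion $R(z)=1-(1-r)z/2+O(z^2)$, the function $h$ is bounded and continuous, with
$$h(x)\;=\;\frac{\Delta}{2s}\,x+O(x^2)\qquad\mbox{as } x\to 0.$$
In particular, \eqref{Theta} is still valid. As $\la\to+\infty$, the probability measures $e^{-\la x}f(x)dx/\psi_0(\la)$ converge weakly to $\delta_0$, so that $\Theta(\la)\to b$. Choose $\e>0$ such that $h<0$ on $(0,2\e)$. For $\la$ large enough,
$$\int_0^\infty e^{-\la x}h(x)f(x)\,dx\;\le\;e^{-\e\la}\int_0^\e h(x)f(x)\,dx\;+\;e^{-2\e\la}\sup|h|\;<\;0,$$
that is $\Theta(\la)>b$. So $\Theta$ cannot be non-decreasing. But if $Y$ belonged to $\SS$, the logarithmic derivative $(\Theta(\la)-\Theta(c\la))/\la$ of the CM function $\psi_0(c\la)/\psi_0(\la)$ would be non-positive for every $c>1$, and $\Theta$ would be non-decreasing. \qed

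\section{Further remarks}

\subsection{On the underlying Markov processes}
Consider the continuous-time Markov chain on the non-negative integers which jumps from $n\ge 1$ to $n-1$ at rate $n+b-1$, and to $n+k$ at rate $n\Un_{\{k=1\}}+h_k-h_{k+1}$ for $k\ge 1$. Applied to \eqref{chain}, the series in the proof of the Lemma is a sum over the paths from $n$ to $0$, and identifies $u_\la(n)$ as the Laplace transform of the hitting time of zero. For $s=1$ one has $h=(a+b)z$ and the chain is a birth-and-death process. Then \eqref{chain} is a three-term relation between Tricomi functions, whose quotients were used to prove infinite divisibility in \cite{IK}.

In the setting of Theorem 1, the identity \eqref{Mel} is the moment recursion of \cite{BY} for the perpetuity $\int_0^\infty e^{-Z_t}dt$, where $t-Z_t$ is a compound Poisson process with rate $b$ and jumps distributed as $\log V$. This is the L\'evy process found in \cite{BS}. Its jump law appears here as a mixture of the laws of $-s\log\beta_{A,n}$, which is why no separate study of its sign is needed.

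\subsection{On the Goldie--Steutel theorem}\label{noGS}
Even this classical tool can be dispensed with, because infinite divisibility for all parameters follows from self-decomposability for $b>1$. Set $X=\Babs$ and $\varphi_n(\la)=\EE[(1-\Bab)^ne^{-\la X}]$. For $n\ge 1$, this is a multiple of the Laplace transform of $\beta_{a,b+n}^{-s}$, which is in $\SS$ by Theorems 1 and 2. Hence $\Theta_n=-\la\varphi_n'/\varphi_n$ is a Bernstein function, in other words it is non-negative with a CM derivative - see Chapter V in \cite{SVH}. Put $m=b+n-1$. Integrating the derivative of $t^a(1-t)^me^{-\la t^{-s}}$ over $(0,1)$ gives
$$\frac{\varphi_n}{\varphi_{n-1}}\;=\;\frac{m}{a+m+s\Theta_n},$$
which is CM. Expanding $X=(1-(1-\Bab))^{-s}$, we see that
$$-\frac{\varphi_0'}{\varphi_0}\;=\;\sum_{n\ge 0}\frac{(s)_n}{n!}\,\frac{\varphi_n}{\varphi_0}$$
is CM as well, and this means that $X\in\II$.

\subsection{Other remarks}
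Theorem 2 applies to every probability density proportional to
$$x^{b-1}\prod_{i=1}^m(1+x/c_i)^{-\gamma_i},\qquad b,c_i,\gamma_i>0.$$
Indeed, after a change of scale all $c_i$ are at least one, and \eqref{crit} holds with $h_k=\sum_i\gamma_ic_i^{-1}(1-c_i^{-1})^{k-1}$. These are the basic examples of HCM densities \cite{B92}, and their self-decomposability is thus obtained by a purely real-variable argument. Our proof does not give the stronger fact that they are generalized Gamma convolutions. Nor does it address the finer results of \cite{BS}, such as the exact HCM and perpetuity ranges of $\Babs$, which are not needed for the Corollary.

\end{document}
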